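# Four Shimura curves and one quintic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, checkable by hand, of Nagano's equations for the Shimura curves of discriminants 6, 10, 14 and 15 in Klein's icosahedral invariants. Five Eisenstein series give the roots of $T^5-5T^4+20XT^2-4Y$. On each Shimura curve, reduction modulo 2 singles out one root or a sum of two roots, and this function has at most one pole. It is constant in three cases and a coordinate in the fourth. The equations follow.

## 1. The theorem

Let $K=\mathbb Q(\sqrt5)$, with conjugation $x\mapsto x'$ and ring of integers $\mathcal O=\mathbb Z[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$. Let $\Gamma$ be the group of automorphisms of $\mathbb H^2$ generated by $PSL_2(\mathcal O)$ and $\sigma(z_1,z_2)=(z_2,z_1)$. Put $M=\Gamma\backslash\mathbb H^2$. The period matrix with entries

$$\tau_1=\frac{\varepsilon z_1-\varepsilon'z_2}{\sqrt5},\qquad \tau_2=\frac{z_1-z_2}{\sqrt5},\qquad \tau_3=\tau_1-\tau_2$$

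defines the natural map $\pi:M\to\mathcal A_2$. Its image is the Humbert surface $\mathcal H_5$.

Adding one cusp to $M$ gives $\mathbb P(1:3:5)=\operatorname{Proj}\mathbb C[A,B,C]$, where $A,B,C$ are Klein's invariants [H2]. As in [N], they are normalized in terms of Müller's modular forms by

$$A=g_2,\qquad B=2^55^2s_6,\qquad C=2^{10}5^5s_{10}$$

(see [M] and [N0, Theorem 4.1]). Put $X=B/A^3$ and $Y=C/A^5$.

A *Shimura curve of discriminant $D$* in $\mathcal A_2$ is a component of the locus with multiplication by a maximal quaternion order of discriminant $D$, the Rosati involution being given by an element of square $-D$. The four curves $\mathcal S_6,\mathcal S_{10},\mathcal S_{14},\mathcal S_{15}$ of [N] are such curves lying in $\mathcal H_5$.

**Theorem.** *Let $D\in\{6,10,14,15\}$, and let $\mathcal S_D\subset\mathcal H_5$ be a Shimura curve of discriminant $D$. Then $\pi^{-1}(\mathcal S_D)$ contains exactly one irreducible curve. It maps onto $\mathcal S_D$, and it is the closure in $\mathbb P(1:3:5)$ of $P_D(X,Y)=0$, where*

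$$
\begin{aligned}
P_6={}&3125-3375X+243Y,\\
P_{10}={}&1-5X+Y,\\
P_{14}={}&30517578125+911865234375X+42529296875X^2\\
&-97897974609375X^3+424490000000000X^4-345600000000000X^5\\
&+(2383486328125+32875975781250X\\
&\qquad-147816767984375X^2+228155760000000X^3)Y\\
&+(19189204671875-29675018141125X)Y^2+344730881243Y^3,\\
P_{15}={}&1048576-30965760X-144633600X^2-157464000X^3\\
&+72721152Y-27293760XY-59049Y^2.
\end{aligned}
$$

These are the models $\Psi_5^*(\mathcal S_D)$ of [N, Theorems 4.2 and 5.2]. The appendix checks that $\pi$ is the map $\Psi_5$. Our $P_{15}$ is the equation $R_3$ in the body of [N]. The formula for $\mathcal S_{15}$ in its introduction is a misprint, being a truncated copy of $P_{14}$.

### Previous proofs

Hashimoto and Murabayashi [HM] treated $D=6,10$ using Humbert's modular equations. Baba and Granath [BG] derived the Igusa invariants of those families. Runge [R] and Gruenewald [Gr] developed the method of intersecting Humbert surfaces.

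Nagano [N] uses elliptic K3 surfaces and the work of Elkies and Kumar [EK] to parametrize $\mathcal H_5,\mathcal H_8,\mathcal H_{12}$ and $\mathcal H_{21}$. He intersects these surfaces by machine Gröbner basis computations, and then decides which component is which.

Lin and Yang [LY] parametrize all Shimura curves of genus zero in $\mathcal A_2$. Their more general computation evaluates modular functions at CM points using Borcherds forms and explicit Shimizu lifts.

### What is new

The equations are Nagano's; the contribution here is the proof. It works on the single surface $M$ and uses no K3 surfaces, other Humbert equations, Gröbner bases, theta lifts or previously known models of Shimura curves. It also gives the following descriptions.

| $D$ | Condition on $T^5-5T^4+20XT^2-4Y$ |
|---|---|
| 6 | one root is $-5/3$ |
| 10 | one root is $1$ |
| 14 | one root $t$ satisfies $X=\frac1{20}t^2(5-t)-\frac5{512}(t-1)^2(3t+5)$ |
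| 15 | two roots have sum $16/3$ |

Several ingredients are classical. The five Eisenstein series and their relations are Hirzebruch's [H1]. The curves of §3 and their intersections with the diagonal are those of Hirzebruch and Zagier [HZ], and Lemma 2 is a special case of results of Franke (see [vdG, Ch. V]). We prove what we need of these. Fixing constants at CM points is a standard idea, used for example in [E, LY, N].

### Results used

We use standard reduction theory, the value $j\big(\frac{-1+\sqrt{-11}}2\big)=-2^{15}$, and the following two results.

**(I) Gundlach's theorem** ([Gu]; see also [M]). The ring of symmetric Hilbert modular forms of even weight is $\mathbb C[A,B,C]$, with generators of weights $2,6,10$. The form $C$ vanishes exactly on the $\Gamma$-translates of the diagonal, to order two. Put $q_1=e^{2\pi i\tau_1}$ and $q_2=e^{2\pi i\tau_3}$, and write $O(n)$ for terms of total degree at least $n$. Then

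$$A=1+120(q_1+q_2)+O(2),\qquad B=800(q_1+q_2)+O(2),$$
$$C=3200000(q_1-q_2)^2+O(3).$$

In particular, $A=E_4$ and $X=1600/j$ on the diagonal.

**(II) Singular relations** ([Ha, Theorem 5.1]; [LY, §3]). A singular relation of a period matrix is a vector $n\in\mathbb Z^5$ with

$$n_1\tau_1+n_2\tau_2+n_3\tau_3+n_4(\tau_2^2-\tau_1\tau_3)+n_5=0.$$

Its invariant is $\langle n,n\rangle=n_2^2-4n_1n_3-4n_4n_5$. At all but countably many points of a Shimura curve of discriminant $D$, the singular relations form a lattice of rank two and Gram determinant $4D$.

## 2. The quintic

Since $\mathcal O/2\mathcal O=\mathbb F_4$, the group $\Gamma$ acts on the five points of $\mathbb P^1(\mathbb F_4)$, with $\sigma$ acting by conjugation. For $\beta\in\mathcal O/2\mathcal O$ put

$$u_\infty(z)=\frac{16A(2z)-A(z)}3,\qquad u_\beta(z)=\frac{A\big(\frac{z+\beta}2\big)-A(z)}3,$$

where $z+\beta=(z_1+\beta,z_2+\beta')$. Let $t_\kappa=u_\kappa/A$ for $\kappa\in\mathbb P^1(\mathbb F_4)$.

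**Lemma 1.** *We have $t_{g\kappa}(gz)=t_\kappa(z)$ for $g\in\Gamma$, and*

$$\prod_\kappa(T-t_\kappa)=T^5-5T^4+20XT^2-4Y.\tag{1}$$

*Proof.* Under the weight two action, $u_\infty$ is fixed by $\Gamma_0(2)$ and $\sigma$, which generate the stabilizer of $\infty\in\mathbb P^1(\mathbb F_4)$. The substitution $z\mapsto-1/(z+\beta)$ takes $u_\infty$ to $u_\beta$. This proves the first claim. It also shows that the $i$-th elementary symmetric function $\Sigma_i$ of the $u_\kappa$ is a symmetric modular form of weight $2i$.

We have $u_\infty=5+O(1)$. The other four are $40(\pm q_1^{1/2}\pm q_2^{1/2})+O(1)$, with all four choices of signs. The elementary symmetric functions of these four are translation invariant, so involve only integral exponents. They are therefore

$$O(1),\qquad-3200(q_1+q_2)+O(2),\qquad O(2),\qquad40^4(q_1-q_2)^2+O(3).$$

Hence $\Sigma_1,\dots,\Sigma_5$ are

$$5+O(1),\quad O(1),\quad-16000(q_1+q_2)+O(2),\quad O(2),\quad5\cdot40^4(q_1-q_2)^2+O(3).$$

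By (I), they equal $5A,\ 0,\ -20B,\ 0,\ 4C$. ∎

We need three values at diagonal points $(z,z)$. If $z=i/\sqrt2$ or $z=(-1+i)/2$, then $2z\equiv-1/z\pmod{\mathbb Z}$, so $E_4(2z)=z^4E_4(z)$. Here $z^4=1/4$ and $-1/4$ respectively. Thus

$$t_\infty=1\ \text{ at } z=\frac i{\sqrt2},\qquad t_\infty=-\frac53\ \text{ at } z=\frac{-1+i}2.\tag2$$

On the diagonal $Y=0$, so two roots of (1) vanish identically. The leading terms of $u_\infty,u_0,u_1$ do not vanish there, so $t_\infty+t_0+t_1=5$. At $z=\sqrt{-3}$ we have $E_4\big(\frac{z+1}2\big)=0$, so $t_1=-1/3$. Hence

$$t_\infty+t_0=\frac{16}3\ \text{ at } z=\sqrt{-3}.\tag3$$

## 3. The curves

Consider Hermitian forms

$$h(x,y)=axx'+\mu xy'+\mu'x'y+cyy',\qquad a,c\in\mathbb Z,\quad\mu\in\tfrac1{\sqrt5}\mathcal O.$$

Write $\mu=\frac12(b+k/\sqrt5)$ with integers $b\equiv k\pmod2$, and write $h=[a,b,c;k]$. Put $D(h)=5(ac-\mu\mu')$, so that

$$4D(h)=k^2+5(4ac-b^2).\tag4$$

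When $D(h)>0$, the curve

$$Z_h:\quad az_1z_2+\mu z_1+\mu'z_2+c=0$$

is the graph of a Möbius automorphism of $\mathbb H$. Given $D(h)$, it determines $h$ up to sign. The group $\Gamma$ acts on the forms, preserving $D(h)$, with $gZ_h=Z_{gh}$. The subgroup $PSL_2(\mathbb Z)$ fixes $k$ and acts as usual on the binary quadratic form $[a,b,c]$. The involution $\sigma$ changes the sign of $k$.

Fix $D\in\{6,10,14,15\}$. If $D(h)=D$, then $a\ne0$ and $c\ne0$. Otherwise $D$ would be the norm of $\sqrt5\mu$, whereas one of the inert primes $2,3$ divides $D$ exactly once.

**Lemma 2.** *The curves $Z_h$ with $D(h)=D$ form one $\Gamma$-orbit. The stabilizer $G$ of one such curve $Z$ acts faithfully on it, and $R=G\backslash Z$ is compact.*

*Proof.* In a given orbit choose $h$ with $a>0$ minimal. Translations change $\nu=\mu/a$ by arbitrary elements of $\mathcal O$. So we may take $\nu=r+s\sqrt5$ with $|r|\le\frac12$ and $|s|\le\frac14$. If $\nu=\pm\frac12$, replace it by $1-\frac{\sqrt5}2$. Then $-\frac5{16}\le\nu\nu'<\frac14$.

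If $a\ge2$, then $c/a=\nu\nu'+D/(5a^2)$ has absolute value less than $1$. This contradicts minimality, since $z\mapsto-1/z$ exchanges $a$ and $c$. So $a=1$, and we can translate to $\mu=m/\sqrt5$ with $m\in\{0,\pm1,\pm2\}$. Now $D=5c+m^2$ determines $c$ and $|m|$, and $\sigma$ changes the sign of $m$. This proves transitivity.

A nontrivial element of $\Gamma$ fixing $Z_h$ pointwise must exchange the two factors. Then $Z_h$ is the graph of an element of $SL_2(\mathcal O)$. Comparing determinants makes $D/5$ a square in $K$, which it is not.

Finally, the equation of $Z_h$ can be written

$$(az_1+\mu')(az_2+\mu)=-D/5.$$

This bounds $a,\mu,\mu'$ when $z$ lies in a compact set, so the family of curves is locally finite. It also gives $\operatorname{Im}z_1\operatorname{Im}z_2\le D/5$ on all of them, so their image in $M$ avoids a neighbourhood of the cusp. Hence $R$ is compact. ∎

Let $F_D\subset M$ be the image of $R$. It is a compact irreducible curve.

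**Lemma 3.** *$F_D$ is the only irreducible curve in $\pi^{-1}(\mathcal S_D)$, and it maps onto $\mathcal S_D$.*

*Proof.* Let $z\in\mathbb H^2$ lie over a point of $\mathcal S_D$ where (II) applies. Extend the primitive relation $n^0=(-1,1,1,0,0)$, of invariant $5$, to a basis $n^0,n$ of its singular relations. Since $\tau_1\tau_3-\tau_2^2=z_1z_2$, the relation $n$ says that $z\in Z_h$ for

$$h=[-n_4,\ n_1+n_3,\ n_5;\ n_1+2n_2-n_3].$$

We have $\langle n,n^0\rangle=n_2-2n_1+2n_3$. Expanding (4) gives

$$4D(h)=5\langle n,n\rangle-\langle n,n^0\rangle^2=4D.$$

So all but countably many points of the uncountable analytic set $\pi^{-1}(\mathcal S_D)$ lie on $F_D$. Since $F_D$ is irreducible and compact, both claims follow. ∎

## 4. A function with at most one pole

### Counting zeros

Let $P\in R$ have a lift $z\in Z$ whose stabilizer in $G$ has order $e_P$. For a modular form or function $F$, put $v_P(F)=\operatorname{ord}_z(F|_Z)/e_P$. For a function, this is its usual order on $R$.

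On the diagonal, the equation of $Z_h$ becomes $az^2+bz+c=0$. So a curve $Z_h$ other than the diagonal meets it exactly when $4ac-b^2>0$, and then transversally at one point.

The diagonal is $Z_h$ for $h=[0,0,0;2]$, which has $D(h)=1$. By (4), it meets none of its other translates. Its stabilizer in $\Gamma$ is $PSL_2(\mathbb Z)\times\langle\sigma\rangle$.

By Lemma 2, points of $R$ are $\Gamma$-orbits of pairs $(Z_h,z)$ with $z\in Z_h$ and $D(h)=D$. If $C(z)=0$, we move $z$ to the diagonal and normalize $a>0$, $k\ge0$. Thus the zeros of $C$ on $R$ correspond bijectively to the solutions of (4) with $k\ge0$ and $[a,b,c]$ a positive definite form taken up to $SL_2(\mathbb Z)$.

At such a point $v_P(C)=2/e_P$. The number $e_P$ is the order of the stabilizer of $[a,b,c]$ in $PSL_2(\mathbb Z)$, doubled if $k=0$. Only the discriminants $-3,-4,-7,-8,-11,-12$ occur, and the complete list is as follows.

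| $D$ | zeros of $C$ on $R$ | $e_P$ | $\sum v_P(C)$ |
|---|---|---|---|
| 6 | $[2,2,1;2],\ [1,1,1;3]$ | $2,\ 3$ | $5/3$ |
| 10 | $[2,0,1;0],\ [1,1,1;5]$ | $2,\ 3$ | $5/3$ |
| 14 | $[2,2,1;6],\ [2,0,1;4],\ [1,1,3;1]$ | $2,\ 1,\ 1$ | $5$ |
| 15 | $[1,0,3;0],\ [2,2,2;0],\ [1,1,2;5]$ | $2,\ 6,\ 1$ | $10/3$ |

At the first point of each row $A=E_4\ne0$. So $Y=C/A^5$ is a nonzero meromorphic function on $R$. Its divisor has degree zero, which gives

$$\sum_Pv_P(A)=\frac13,\ \frac13,\ 1,\ \frac23\qquad\text{for }D=6,\ 10,\ 14,\ 15.\tag5$$

### Reduction modulo 2

Reducing $h$ gives a Hermitian form on $\mathbb F_4^2$ of determinant $D\bmod2$. It is nonzero because $4\nmid D$.

- If $D$ is even, it has rank one, so it vanishes at exactly one point $\kappa\in\mathbb P^1(\mathbb F_4)$. Put $f_h=t_\kappa$. When $a$ is even, $\kappa=\infty$.
- If $D=15$, it is equivalent to $xx'+yy'$, so it is nonzero at exactly two points $\kappa,\lambda$. Put $f_h=t_\kappa+t_\lambda$. For $h=[1,0,3;0]$, these points are $\infty$ and $0$.

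By Lemma 1, $f_{gh}(gz)=f_h(z)$. Hence $(Z_h,z)\mapsto f_h(z)$ defines a meromorphic function $t$ on $R$. Since $Af_h$ is holomorphic, $v_P(t)\ge-v_P(A)$ at every $P$. A nonconstant function has at least one pole, so (5) proves the following.

**Proposition.** *The function $t$ is constant for $D=6,10,15$. For $D=14$ it has at most one pole, counted with multiplicity.*

## 5. Proof of the theorem

**$D=6$ and $D=10$.** Evaluate $t$ at the first point in the table. By (2), it equals $-5/3$ and $1$ respectively. Substituting these roots in (1) gives $P_6=0$ and $P_{10}=0$.

**$D=15$.** By (3), two roots of (1) have constant sum $16/3$. Let $p$ be their product. Since (1) has no $T^3$ or $T$ term, it must factor as

$$\Big(T^2-\frac{16}3T+p\Big)\Big(T^3+\frac13T^2+\Big(\frac{16}9-p\Big)T+\frac{3p}{16}\Big(\frac{16}9-p\Big)\Big).$$

Writing $p=16w/9$, we read off

$$X=-\frac4{135}(w^2-18w+16),\qquad Y=\frac{64}{243}w^2(w-1).\tag6$$

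**$D=14$.** By (2), $t$ takes the values $-5/3$ and $1$ at the first two points in the table. So $t$ is nonconstant, and by the Proposition it is an isomorphism $R\to\mathbb P^1$. Its pole accounts for the whole sum (5), so $A$ has no other zero. Hence $X$ and $Y$ are polynomials in $t$.

At all three points in the table $A=E_4\ne0$. Thus $Y$ has exactly three zeros, of orders $1,2,2$. Equation (1) gives $4Y=t^2(t^3-5t^2+20X)$, so the third zero is at $t=0$. Therefore, for some constant $\lambda$,

$$Y=\lambda t^2(t-1)^2(3t+5),\qquad X=\frac{t^2(5-t)}{20}+\frac\lambda5(t-1)^2(3t+5).\tag7$$

The third point has discriminant $-11$. Evaluating $X$ there gives

$$\lambda=\frac{1600}{-2^{15}}=-\frac{25}{512}.$$

All four curves are now determined. It remains to eliminate the parameters from (6) and (7).

### Elimination for $D=15$

Put $\xi=135X/4$ and $\eta=243Y/64$. For given $\xi$, the two values of $w$ have sum $18$ and product $\xi+16$. Taking the sum and product of the two values of $\eta=w^3-w^2$ gives

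$$\eta^2+(52\xi-4676)\eta+(\xi+16)^2(\xi-1)=0.$$

Multiplying by $-4096$ gives $P_{15}=0$.

### Elimination for $D=14$

Put $x=X/25$, $y=Y/3125$ and $r=t/5$. Then (7) becomes

$$-512\,x(r)=203r^3-133r^2-7r+1,\qquad-512\,y(r)=r^2(5r-1)^2(3r+1).$$

Let $r_1,r_2,r_3$ be the roots of $x(r)=x$, and put $y_i=y(r_i)$. Set $\ell_1=1+512x$, $\ell_2=1-125x$ and $\ell_3=1-27x$. Then

$$
\begin{aligned}
-203^5\,y_1y_2y_3&=\ell_1^2\ell_2^2\ell_3,\\
-\sum\frac1{y_i}&=\frac{161280}{\ell_1}+\frac{25088}{\ell_1^2}+\frac{31500}{\ell_2}+\frac{24500}{\ell_2^2}+\frac{1701}{\ell_3},\\
203^5\sum y_i&=237400145129\,x-6140545495.
\end{aligned}
$$

The first identity comes from evaluating the cubic $x(r)-x$ at $r=0,\frac15,-\frac13$. The second is the residue theorem for $dx(r)/\big((x(r)-x)y(r)\big)$. For the third, put $m=841\ell_1/7$. The numbers $29r_i$ are the roots of $U^3-19U^2-29U+m$, and their power sums of degrees $2$ to $5$ are

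$$419,\qquad8512-3m,\qquad173879-76m,\qquad3550549-1950m.$$

Substitute these in $-512y=75r^5-5r^4-7r^3+r^2$.

The three identities give

$$
\begin{aligned}
203^5\prod(y-y_i)={}&203^5y^3+(6140545495-237400145129x)y^2\\
&+(244069+84162498x-9460273151x^2+365049216000x^3)y\\
&+1+747x+871x^2-50123763x^3\\
&+5433472000x^4-110592000000x^5.
\end{aligned}
$$

Multiplying by $5^{15}$ gives $P_{14}(X,Y)$.

### Conclusion

Each $P_D$ vanishes on $F_D$. Each is also irreducible, which is clear for $D=6,10$. In (6) and (7), $X$ and $Y$ have coprime degrees in the parameter, so they generate its function field. Thus $Y$ has degree $2$, respectively $3$, over $\mathbb C(X)$, and $P_{15}$ and $P_{14}$ are constant multiples of its minimal polynomials.

The compact curve $F_D$ is therefore the whole closure of $P_D=0$. With Lemma 3, this proves the theorem. ∎

## Appendix: $\pi$ is Nagano's map $\Psi_5$

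The coordinates on $\mathcal A_2$ used in [N] are $(\psi_4:\psi_6:2^{12}3^5\chi_{10}:2^{12}3^6\chi_{12})\in\mathbb P(2:3:5:6)$, in terms of Igusa's forms [CD]. Substituting $e^{2\pi i\tau_2}=q_1/q_2$ in their standard expansions gives

$$\psi_4=1+O(1),\qquad\psi_6=1-504(q_1+q_2)+O(2),$$
$$-4\chi_{10}=(q_1-q_2)^2+O(3),\qquad12\chi_{12}=q_1^2+10q_1q_2+q_2^2+O(3).$$

By (I), these four pull-backs are $g_2^2$, $g_2^3-864s_6$, $s_{10}$ and $3s_6^2-2g_2s_{10}$. These formulas go back to Resnikoff. Weighted rescaling by $-5/6$ gives

$$\pi(A:B:C)=\Big(\frac{25}{36}A^2:-\frac{125}{216}A^3+\frac58B:\frac C{32}:\frac{25}{64}B^2-\frac5{96}AC\Big),$$

which is the formula defining $\Psi_5$.

Although [N] calls this map an embedding, the formula identifies the two points of the line $P_6=0$ with opposite values of $Y$. Our proof does not use injectivity.
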